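\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bu}{\mathbf u}\newcommand{\bj}{\mathbf j}
\newcommand{\bh}{\mathbf h}\newcommand{\bb}{\mathbf b}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}\newcommand{\bQ}{\mathbf Q}
\newcommand{\Pin}{P_{\mathrm{in}}}\newcommand{\Pout}{P_{\mathrm{out}}}
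\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Instability of ion-acoustic shock profiles]{Instability of ion-acoustic shock profiles for the Navier--Stokes--Poisson and Navier--Stokes--Fourier--Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lax shock profiles for ions with Boltzmann electrons are known to be stable when the amplitude is small for given coefficients. We show that in general they are not stable, even in one dimension. Consider the isothermal system with any ion temperature outside a discrete set, and a Mach number in an open set of density one just below an explicit critical value. If the ratio $\mu$ of viscosity to Debye length is small, every profile has at least $c/\mu$ unstable eigenvalues and is orbitally unstable. These shocks include arbitrarily weak ones. Unstable profiles also exist for the full heat-conducting system with constant coefficients, for every $1<\gamma<3$. The instability originates in the oscillatory tail, where the sonic crests of the peaked periodic wave absorb waves of negative energy. We show that stability would force an averaged Floquet exponent to be holomorphic in the right half-plane, and then that this function is multivalued.
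\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study shock fronts in a plasma whose ions form a viscous, heat-conducting ideal gas and whose electrons obey the Boltzmann relation. In Lagrangian mass coordinates, the specific volume $v>0$, velocity $u$, temperature $\theta>0$ and potential $\phi$ solve the Navier--Stokes--Fourier--Poisson (NSFP) system
\begin{equation}\label{eq:NSFP}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+\Bigl(\frac\theta v\Bigr)_x=\mu\Bigl(\frac{u_x}v\Bigr)_x+\frac{\phi_x}v,\\
&c_v\theta_t+\frac\theta vu_x=\kappa\Bigl(\frac{\theta_x}v\Bigr)_x+\mu\frac{u_x^2}v,\\
&\lambda_D^2\Bigl(\frac{\phi_x}v\Bigr)_x=1-ve^{-\phi},
\end{aligned}\right.
\end{equation}
for $t\ge0$ and $x\in\R$. Here $c_v=1/(\gamma-1)$, $\gamma>1$, and $\mu,\kappa,\lambda_D$ are positive constants. Deleting the third equation and setting $\theta\equiv T$ gives the isothermal Navier--Stokes--Poisson (NSP) system. Rescaling $t$ and $x$ replaces $(\mu,\kappa,\lambda_D)$ by $(\mu/\lambda_D,\kappa/\lambda_D,1)$, so we take $\lambda_D=1$ throughout.

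A shock profile is a traveling wave joining two quasineutral constant states. We normalize its left state and restrict its speed $\sigma>0$ by
\begin{equation}\label{eq:left}
(v_-,u_-,\theta_-,\phi_-)=(1,0,T,0),\qquad T<\sigma^2<T+1 .
\end{equation}
To write the Rankine--Hugoniot conditions, put
\begin{equation}\label{eq:RH}
\begin{gathered}
\Pi_0=1+T+\sigma^2,\qquad \theta_H(v)=v(\Pi_0-\sigma^2v)-1,\\
G_H(v)=c_v\bigl(\theta_H(v)-T\bigr)+\int_1^v\frac{\theta_H(r)}r\dd r .
\end{gathered}
\end{equation}
For the NSP system the right volume is $v_+=(1+T)/\sigma^2$. For the NSFP system it is the unique zero $v_R>1$ of $G_H$, and the right temperature is $\theta_R=\theta_H(v_R)$. In both cases $u=-\sigma(v-1)$ and $\phi=\log v$ at the right end, and the shock is of Lax type. The upstream Mach number of the NSP shock is $\sqrt{v_+}$. As $\sigma^2$ decreases from $T+1$ to $T$, it increases from $1$ to the critical value $\sqrt{1+1/T}$, at which the flow behind the shock is sonic for the ions alone. We write
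\begin{equation}\label{eq:eta}
\sigma=\frac{\sqrt T}{1-\eta},\qquad \eta>0 .
\end{equation}

Small-amplitude NSP profiles were constructed by Duan, Liu and Zhang \cite{DLZ}, who proved their stability under zero-mass perturbations. Kang, Kwon and Shim \cite{KKS} removed the mass condition, and Shim \cite{Shim} verified the spectral and Evans-function conditions. For the NSFP system, existence and stability of weak profiles were obtained by Duan and Li \cite{DL} and, for zero mass, by Li and Yuan \cite{LY}. In all these results the amplitude is small in terms of the temperature and the coefficients, and the profile is monotone.

In a weakly collisional plasma the profile looks quite different. Dispersion dominates, and the front is followed by a long, slowly damped train of ion-acoustic waves. This is Sagdeev's laminar shock \cite{Sagdeev}. Oscillatory fronts of the KdV--Burgers equation are stable in explicit parameter ranges \cite{BBHY,CEKS}, and without an electric field sufficiently strong ideal-gas layers are spectrally stable \cite{Humpherys}. On the other hand, instabilities have been found numerically for generalized KdV--Burgers fronts \cite{PSW} and for large solitary waves of cold ions \cite{HS}. Small periodic waves of the electronic Euler--Poisson system are also unstable \cite{NRS}. To our knowledge, no unstable shock profile was known for the NSP or the NSFP system.

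Our purpose is to show that the stability theory of \cite{DLZ,KKS,Shim,DL,LY} does not extend to all Lax shocks. Eigenvalues always refer to the linearization in the frame of the shock, acting on $L^2$. We call a profile \emph{orbitally unstable} if there are $\epsilon_0>0$ and initial data arbitrarily close to it in $H^2$ whose solutions reach, in finite time, $H^2$ distance at least $\epsilon_0$ from all its translates.

\begin{theorem}[Instability of NSP shock profiles]\label{thm:NSP}
There is a set $\mathcal T\subset(0,\infty)$, finite in every bounded interval, with the following property. For each $T\notin\mathcal T$ there is an open set $\mathcal E_T\subset(0,1)$, of Lebesgue density one at $\eta=0$, such that for every $\eta\in\mathcal E_T$ one can find $\mu_0,c>0$ and a compact set $\mathfrak K\subset\{\Re\lambda>0\}$ as follows. For $0<\mu<\mu_0$ the NSP system has a shock profile with the data \eqref{eq:left}, \eqref{eq:eta}. Every such profile has at least $c/\mu$ eigenvalues in $\mathfrak K$, counted with algebraic multiplicity, and is orbitally unstable.
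\end{theorem}

Since $v_+<1+1/T$, these shocks are arbitrarily weak when $T$ is large. The second result concerns the full system.

\begin{theorem}[Instability of NSFP shock profiles]\label{thm:NSFP}
Let $T,\eta,\mu$ be as in Theorem \ref{thm:NSP}, and let $\gamma>1$ be such that $\theta_R>0$. For all sufficiently large $\kappa$, system \eqref{eq:NSFP} has a Lax shock profile with the data \eqref{eq:left}, \eqref{eq:eta} which has an eigenvalue of positive real part and is orbitally unstable. For each $1<\gamma<3$, the condition $\theta_R>0$ holds for all large $T$.
\end{theorem}

For $\gamma=5/3$ the compression ratio $v_R$ of these shocks tends to $3/2$ as $T\to\infty$.

Let us describe the two obstacles in the proof. The first is that instability of the waves in the tail does not by itself produce an eigenvalue. Growing disturbances may be carried downstream, and even absolute instability in the sense of \cite{Briggs,SS} can be removed by slow variation of the medium \cite{Rosenbluth}. Moreover, the front is singular as $\mu\to0$, and we have little control of its linear response. We avoid both problems by an indirect argument. Let $\mathcal D_\mu$ be a Fredholm determinant whose zeros are eigenvalues. Near a large real point, $-\mu\log\mathcal D_\mu$ converges, up to a function holomorphic in the right half-plane, to
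\[
h(\lambda)=\int_0^{B_*}\bigl(\nu(\lambda,B)-\nu(\lambda,0)\bigr)\dd\mm(B).
\]
Here $B$ labels the periodic Euler--Poisson waves in the tail, from the constant state to the peaked wave, and $\nu$ is the Floquet exponent of the mode that travels upstream. If only $o(1/\mu)$ eigenvalues were unstable, $h$ would extend holomorphically to $\Re\lambda>0$.

The second obstacle is to prove that it does not. The exponent $\nu$ has a branch point at the edge of a spectral band. For the peaked wave, short waves of negative energy are absorbed at each crest, and this pushes the branch point into the right half-plane. The displacement is not visible in an expansion in powers of $\eta$. We obtain its sign from a flux identity, and prove that it is generically nonzero by analytic continuation in $T$ and $\eta$. After the integration contour has been moved to complex amplitudes, the branch points form an arch that ends slightly off the imaginary axis. Continuing $h$ through the gap under this end gives a second branch.

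Several ingredients have a history. Complex deformation of the slow variable comes from the formal theory of global modes \cite{CHR}, and accumulation of eigenvalues in slowly varying media is studied in \cite{CRS}. For negative-energy waves see \cite{Cairns}, and for Fredholm determinants as Evans functions see \cite{GLM}. Peaked solitary and periodic Euler--Poisson waves are analyzed in \cite{BMW,GHHR}.

Section \ref{sec:profile} describes the NSP profiles at small viscosity. Section \ref{sec:criterion} proves the instability criterion, and Section \ref{sec:floquet} verifies it. The theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app:fourier} treats a Fourier integral, and Appendix \ref{app:tools} states the main quoted results.

\section{Shock profiles at small viscosity}\label{sec:profile}

We first reduce the NSP profile equation to a gradient-like system, and then obtain existence, uniform bounds and transversality. The last subsection describes the tail as $\mu\to0$.

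\subsection{The profile system}
Set $n=e^{-\phi}$ and $\psi=n-\phi_x^2/(2v^2)$. The Poisson equation gives $\psi_x=-\phi_x/v$ and is equivalent to
\begin{equation}\label{eq:poisson}
\psi_{xx}=vn-1,\qquad n=\psi+\tfrac12\psi_x^2>0 .
\end{equation}
From now on $x$ denotes the coordinate moving with the shock. Define
\[
\Pi(v)=\Pi_0-\sigma^2v-\frac Tv,\qquad m(v)=\sigma^2-\frac T{v^2},\qquad n_0(v)=v^Te^{\sigma^2(1-v^2)/2}.
\]
Then $m$ vanishes at the sonic volume $v_s=1-\eta$, and
\begin{equation}\label{eq:identities}
\begin{gathered}
\Pi'=-m,\qquad (\log n_0)'=-vm,\\
v\Pi-1=\sigma^2(v-1)(v_+-v),\qquad \Bigl(\frac\Pi{n_0}\Bigr)'=\frac{m(v\Pi-1)}{n_0}.
\end{gathered}
\end{equation}
Thus $\Pi/n_0$ has a local minimum $1$ at $v=1$, and local maxima at $v_s$ and $v_+$. We denote these maxima by $e^{B_*}$ and $e^{B_+}$. For small $\eta$ we have $B_*<B_+$, because $B_*\to0$ as $\eta\to0$.

With $u=-\sigma(v-1)$, a profile is an orbit $U=(v,\psi,q)$ of
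\begin{equation}\label{eq:ode}
\mu\sigma v'=v\bigl(\Pi(v)-\psi\bigr),\qquad \psi'=q,\qquad q'=vn-1,\qquad n=\psi+\tfrac12q^2,
\end{equation}
in $\{v>0,\ n>0\}$, from $U_-=(1,1,0)$ to $U_+=(v_+,1/v_+,0)$. These are the only equilibria. Direct differentiation gives $n'=nvq$ and
\begin{equation}\label{eq:B}
B'=\mu\sigma\frac{v'^2}v,\qquad B:=\log\frac n{n_0(v)}+v\bigl(\Pi(v)-\psi\bigr).
\end{equation}
So $B$ increases strictly along nonconstant orbits, with $B(U_-)=0$ and $B(U_+)=B_+$.

\subsection{Existence, bounds and transversality}

\begin{lemma}\label{lem:profile}
For every $\mu>0$ a profile exists. Every profile satisfies
\begin{equation}\label{eq:bounds}
C^{-1}\le v,n\le C,\qquad |\psi|+|q|+\mu|v'|\le C,\qquad v'\ge-C,
\end{equation}
with $C$ depending only on $T$. The unstable manifold of $U_-$ and the stable manifold of $U_+$ are two-dimensional and meet transversally along it.
\end{lemma}

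\begin{proof}
Consider a compact invariant set. Where $\psi$ is minimal on it, $q=0$ and $\psi=n>0$. Where $v$ is extremal, $\Pi(v)=\psi>0$, so $T/\Pi_0\le v\le\Pi_0/\sigma^2$ throughout. Where $n$ is maximal or minimal, $q=0$ and respectively $vn\le1$ or $vn\ge1$. Also $q^2\le2n$. This proves the first two bounds. The function $z=v'/v$ solves
\begin{equation}\label{eq:z}
\mu\sigma z'=-mvz-q .
\end{equation}
At a negative minimum of $z$, differentiation gives $(\sigma^2v+T/v)z^2\le-q'\le1$, which is the third bound.

The eigenvalues at an equilibrium are the roots of
\begin{equation}\label{eq:cubic}
(\mu\sigma\nu/v+m)(\nu^2-v)+1/v=0 .
\end{equation}
The left side is positive at $\nu=\pm\sqrt v$ and equals $(1+T-\sigma^2v^2)/v$ at $\nu=0$. At $U_+$ there are therefore two negative roots and one positive root. At $U_-$ one root is less than $-1$ and the other two have positive product. Their sum is positive, since the three pairwise products add up to $-1$. Hence $U_-$ has two unstable directions.

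Existence follows by Conley's argument \cite{Conley}. Decrease $\Pi_0$ to a positive value below $2\sigma\sqrt{1+T}$, where no equilibria remain. The bounds above and \eqref{eq:B} persist. The union of all compact invariant sets is thus isolated and continues to the empty set, so its Conley index is trivial. The index of $\{U_-,U_+\}$ is a wedge of two spheres. There must be a further orbit, and by \eqref{eq:B} it runs from $U_-$ to $U_+$.

Finally, for a variation $(\tilde v,\tilde\psi)$ put $(r_1,r_2,r_3)=(\tilde v/v,\tilde\psi,-\tilde\psi'/n)$. The variational system is
\[
-r_1'=\frac{mvr_1+r_2}{\mu\sigma},\qquad -r_2'=nr_3,\qquad -r_3'=vr_1+\frac vnr_2 .
\]
It is cooperative and irreducible for decreasing $x$. The Perron vector at $U_+$ belongs to the most negative root of \eqref{eq:cubic}. So the stable tangent plane at $U(x)$ contains a positive vector for large $x$, and the corresponding solution stays positive as $x\to-\infty$. The Perron root at $U_-$ is also the negative root of \eqref{eq:cubic}. Pairing with the left Perron vector shows that the solution grows as $x\to-\infty$. It is therefore not tangent to the unstable manifold.
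\end{proof}

\subsection{The oscillatory tail}
Assume $B_*<B_+$. For $0\le B<B_*$ the inviscid equations have the periodic solution
\begin{equation}\label{eq:wave}
\psi=\Pi(v),\qquad n=e^Bn_0(v),\qquad q=-mv',\qquad \tfrac12q^2=n-\Pi(v),
\end{equation}
which oscillates around $v=1$ with $m>0$. We write $\av{\cdot}$ for the mean in $x$ over a period and set
\begin{equation}\label{eq:measure}
\dd\mm(B)=\frac{\dd B}{\sigma\av{v'^2/v}} .
\end{equation}
The density is $O(1/B)$ on $(0,B_*)$. Translate each profile so that $B(0)=(B_*+B_+)/2$. For a small fixed $a_0>0$ define
\[
\omega(x)^2=e^{-a_0|x|}+\min\Bigl\{1,\int_\R e^{-a_0|x-x'|}v'(x')^2\dd x'\Bigr\}.
\]

\begin{lemma}\label{lem:tail}
For any family of profiles with $\mu\to0$, the following hold.
\begin{enumerate}
\item[(i)] $|U(x)-U_\pm|\le C\omega(x)$ for $\pm x\ge0$, and $\mu\int_\R\omega^2\le C$.
\item[(ii)] Let $I_b=\{x: b\le B(x)\le B_*-b\}$. For small $b>0$, $\limsup\mu\int_{\R\setminus I_b}\omega^2\le Cb$.
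\item[(iii)] If $B(x_\mu)\to B\in(0,B_*)$, then $x_\mu\to-\infty$, and a subsequence of $U(x_\mu+\cdot)$ converges in $C^1_{\rm loc}$ to the wave \eqref{eq:wave}.
\item[(iv)] Let $f_\mu$ be uniformly bounded. Suppose that along all such subsequences $f_\mu(x_\mu+\cdot)$ converges a.e.\ to a function $f_B$ with the period of the wave, and that $\av{f_B}$ is a continuous function of $B$. Then $\mu\int_{I_b}f_\mu\to\int_b^{B_*-b}\av{f_B}\dd\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From \eqref{eq:ode},
\[
-q''+v^2nq=-nv',\qquad v\Pi(v)-1=q'-\tfrac12vq^2+\mu\sigma v' .
\]
The first equation has a uniformly decaying Green function, so $|q|+|q'|\le C\omega$. Averaging the second over a unit interval gives $|v\Pi(v)-1|\le C\omega$. Hence $\dist(U,\{U_-,U_+\})\le C\omega$. By the choice of origin and the monotonicity of $B$, the point $U(x)$ stays away from $U_\mp$ for $\pm x\ge0$. Moreover, \eqref{eq:B} yields for every interval $I$
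\begin{equation}\label{eq:osc}
\int_I\omega^2\le C\bigl(\mu^{-1}\osc_IB+|\log\mu|\bigr).
\end{equation}

(ii) By \eqref{eq:osc}, it suffices to show that $\{B_*+b\le B\le B_+-b\}$ has bounded length. Otherwise there are intervals of diverging length on which $B$ tends to a constant $\bar B\in(B_*,B_+)$. After translation, $(\psi,q)$ converges locally uniformly along a subsequence. Since $\mu v'\to0$ in $L^2$, both $\Pi(v)-\psi$ and $e^{\bar B}n_0(v)-n$ tend to zero locally in measure.

The map $v\mapsto(\Pi(v),n_0(v))$ is injective, since equal values at two points would give $\int(v-v_s)m\dd v=0$ between them. So $v$ converges locally in measure to a continuous function. The limit is a bounded solution on $\R$ of
\[
\psi=\Pi(v),\qquad n=e^{\bar B}n_0(v),\qquad \psi'=q,\qquad q'=vn-1 .
\]
Where $q=0$ we have $\Pi/n_0=e^{\bar B}>e^{B_*}$, so $v>1$. Passing to a limit of translates, we may evaluate at the supremum of $\psi$. There $v\Pi\le1$, hence $v\ge v_+$ and $\sup\psi\le\Pi(v_+)$. In the same way $\inf\psi\ge\Pi(v_+)$. Thus $U\equiv U_+$ and $\bar B=B_+$, a contradiction.

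(iii) On a half-line $(-\infty,x_1]$ where $m\ge m_0>0$, equation \eqref{eq:z} gives $|v'|\le C$ and then $v'=-q/m+O(\mu)$. Since $n\ge\psi=\Pi(v)+O(\mu)$, we get $\Pi/n_0\le e^B+O(\mu)$ there. By continuity, $v$ stays in a fixed compact subset of $(v_s,v_+)$ as long as $B\le B_*-b$. In that region $B'=O(\mu)$, and (iii) follows.

(iv) Cut $I_b$ into blocks of a large length $L$. By (iii), on each block $\int f_\mu=L\av{f_B}+O(1)$, while $B$ increases by $\mu\sigma(L\av{v'^2/v}+O(1))$. Let $\mu\to0$ and then $L\to\infty$.
\end{proof}

\section{An instability criterion}\label{sec:criterion}

This section reduces Theorem \ref{thm:NSP} to a property of the inviscid waves \eqref{eq:wave}. We formulate the criterion, construct a determinant with bounds uniform in $\mu$, and compute its limit near one point. Only Lemmas \ref{lem:profile} and \ref{lem:tail} are used about the front.

\subsection{The eigenvalue problem}
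Put $D=\lambda-\sigma\partial_x$. By \eqref{eq:poisson}, the linearized NSP system is
\begin{equation}\label{eq:lin}
D\tilde v=\tilde u',\qquad D\tilde u+\Bigl(p-\frac T{v^2}\tilde v\Bigr)'=\mu\Bigl(D\frac{\tilde v}v\Bigr)',\qquad \Bigl(\frac{p'}n\Bigr)'-\frac vnp=\tilde v ,
\end{equation}
where $p$ is the variation of $\psi$. We look for $\tilde v=Y''$, $\tilde u=DY'$, and write $p=\mathcal PY$. Then \eqref{eq:lin} follows from
\begin{equation}\label{eq:A}
\begin{gathered}
Y'=y,\qquad A_\lambda y=(\lambda^2+\mathcal P)Y,\\
A_\lambda y:=-\mu\sigma\Bigl(\frac{y'}v\Bigr)'+\Bigl(\frac{\mu\lambda}v-m\Bigr)y'+2\lambda\sigma y .
\end{gathered}
\end{equation}
For $\mu=0$, with $\chi=p'/n-y$, this becomes
\begin{equation}\label{eq:floquet}
Y'=y,\qquad my'=2\lambda\sigma y-\lambda^2Y-p,\qquad \chi'=\frac vnp,\qquad p'=n(y+\chi).
\end{equation}
At a constant state, with $\mu\ge0$, the dispersion relation is
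\begin{equation}\label{eq:disp}
(\lambda-i\sigma k)^2+\frac{\mu k^2}v(\lambda-i\sigma k)+k^2\Bigl(\frac T{v^2}+\frac n{v+k^2}\Bigr)=0 .
\end{equation}
It has no solution with $k\in\R$ and $\Re\lambda>0$. For $\mu>0$ and such $\lambda$, the limiting first-order systems at $\pm\infty$ are therefore hyperbolic, with equal Morse indices.

\begin{proposition}\label{prop:criterion}
There is $\lambda_0>1$, depending only on $T$, with the following property. Let $B_*<B_+$. Suppose that for $\lambda$ near $\lambda_0$ and $0\le B<B_*$, system \eqref{eq:floquet} on the wave \eqref{eq:wave} has three Floquet exponents with positive real part and one exponent $\nu(\lambda,B)$ with negative real part, and that $\nu$ is bounded and analytic. If
\begin{equation}\label{eq:h}
h(\lambda)=\int_0^{B_*}\bigl(\nu(\lambda,B)-\nu(\lambda,0)\bigr)\dd\mm(B)
\end{equation}
has no holomorphic extension to $\{\Re\lambda>0\}$, then for small $\mu$ every profile has at least $c/\mu$ eigenvalues in a fixed compact subset of $\{\Re\lambda>0\}$.
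\end{proposition}

\subsection{Uniform operator bounds}
In the rest of this section $\lambda$ ranges over a compact subset of $\{\Re\lambda>0\}$, and $\mu$ is small in terms of that set. The constants $a,C>0$ do not depend on $\mu$. Let $\mathcal K$ be the class of operators whose kernels are bounded by $Ce^{-a|x-x'|}$. Let $\mathcal M$ be the class of operators whose kernels are measures with $\sup_x\int e^{a|x-x'|}|k|(x,\mathrm dx')\le C$. After decreasing $a$, we have $\mathcal K\subset\mathcal M$ and $\mathcal M\mathcal K\subset\mathcal K$. The number $a_0$ in $\omega$ is taken smaller than all these exponents.

\begin{lemma}\label{lem:operators}
The operators $A_\lambda^{-1}$, $\mathcal P$ and $C_\lambda:=A_\lambda^{-1}(\lambda^2+\mathcal P)$ belong to $\mathcal M$. If $\lambda_0>1$ is large in terms of $T$, then $R:=(\partial_x-C_{\lambda_0})^{-1}$ exists and belongs to $\mathcal K$.
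\end{lemma}

\begin{proof}
The function $p_1=\mathcal PY-nY$ solves $(p_1'/n)'-(v/n)p_1=vY-(vqY)'$. By \eqref{eq:bounds}, the Green function of this coercive equation and its first derivatives decay exponentially. Hence $\mathcal P-n\in\mathcal K$.

Let $y=e^{\pm ax}z$. At a maximum of $|z|$ we have $\Re(\bar zz')=0$ and $\Re(\bar zz'')\le-|z'|^2$. Since $\mu v'$ is real and bounded, at that point
\[
\Re\bigl(\bar ze^{\mp ax}A_\lambda y\bigr)\ge\frac{\mu\sigma}v|z'|^2-\frac{\mu|\lambda|}v|z||z'|+(2\sigma\Re\lambda-Ca)|z|^2\ge\sigma\Re\lambda\,|z|^2 .
\]
This estimate and the method of continuity invert $A_\lambda$ on the weighted $L^\infty$ spaces, so $A_\lambda^{-1}\in\mathcal M$. No sign of $m$ is needed.

To construct $R$, consider $Y'=y+f$, $A_\lambda y=\lambda^2Y+p$, $p=\mathcal PY$, with $\lambda$ real. The effective velocity $W=\lambda Y-\sigma y-\mu y'/v$ satisfies
\[
Dy=W'+\mu\Bigl(\frac{y'}v\Bigr)'-\lambda f,\qquad DW=\frac T{v^2}y'-p-\sigma\lambda f .
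\]
As in \cite{MN}, multiply by $y$ and $v^2W/T$ and add:
\[
\int\Bigl(\lambda y^2+\frac\mu vy'^2+\frac{\lambda v^2+\sigma vv'}TW^2\Bigr)=-\int\Bigl(\lambda fy+\frac{v^2}T(p+\sigma\lambda f)W\Bigr).
\]
Here $v'\ge-C$ and $\|p\|_2\le C\|Y\|_2\le C\lambda^{-1}\|(W,y,\mu y')\|_2$. For a large $\lambda=\lambda_0$ we obtain $\|Y\|_{H^1}\le C\|f\|_2$, and the same bound holds with the weights $e^{\pm ax}$. The system has Fredholm index zero by \eqref{eq:disp}, so it is uniquely solvable.

With $R_0=(\partial_x-1)^{-1}\in\mathcal K$ we have $R=R_0+R(C_{\lambda_0}-1)R_0$. Applying the weighted bound and Sobolev's inequality to each column of the kernel of $(C_{\lambda_0}-1)R_0$ gives $R\in\mathcal K$.
\end{proof}

\subsection{The determinant}
Put $K(\lambda)=(C_{\lambda_0}-C_\lambda)R\in\mathcal K$, so that $(\partial_x-C_\lambda)R=I+K$. Subscripts $\pm$ denote the operators at the constant states $U_\pm$, with the same $\mu$. The symbol of $K_\pm$ is $O((1+|k|)^{-1})$ in a strip around the real axis. By \eqref{eq:disp} it stays away from $-1$, uniformly down to $\mu=0$. Writing $(I+K_\pm)^{-1}=I-K_\pm+K_\pm^2(I+K_\pm)^{-1}$, we see that this inverse lies in $I+\mathcal K$.

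Since $m>0$ at both end states, the explicit kernels show that $\partial_xA_\pm^{-1}$ and $\mu\partial_x^2A_\pm^{-1}$ lie in $\mathcal M$. By \eqref{eq:ode}, $A-A_\pm$ is a combination of $\partial_x$ and $\mu\partial_x^2$ with coefficients $O(|U-U_\pm|)$. We use the resolvent identities
\[
C-C_\pm=A^{-1}(A_\pm-A)C_\pm+A^{-1}(\mathcal P-\mathcal P_\pm),\qquad R-R_\pm=R(C-C_\pm)R_\pm
\]
and the analogous one for $\mathcal P$. Together with Lemma \ref{lem:tail}(i), they give
\begin{equation}\label{eq:Kdiff}
|(K-K_\pm)(x,x')|\le C\omega(x)e^{-a|x-x'|},\qquad \pm x\ge0 .
\end{equation}

Let $L_\pm=(\partial_\lambda K_\pm)(I+K_\pm)^{-1}$, and define an invertible holomorphic family $Q\in I+\mathcal K$ by
\[
\partial_\lambda Q=-Q\,(1_{x<0}L_-+1_{x>0}L_+),\qquad Q(\lambda_0)=I .
\]
Then $H:=Q(I+K)-I$ vanishes at $\lambda_0$, and
\[
\partial_\lambda H=Q\sum_\pm1_{\pm x>0}\bigl[\partial_\lambda(K-K_\pm)-L_\pm(K-K_\pm)\bigr].
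\]
By \eqref{eq:Kdiff},
\begin{equation}\label{eq:H}
|H(x,x')|\le C|\lambda-\lambda_0|\,\omega(x)e^{-a|x-x'|}.
\end{equation}
So $H$ is Hilbert--Schmidt. The regularized determinant $\mathcal D_\mu=\det_2(I+H)$, see \cite{Simon}, is holomorphic and satisfies
\begin{equation}\label{eq:detbound}
\mathcal D_\mu(\lambda_0)=1,\qquad \mu\log|\mathcal D_\mu|\le\tfrac\mu2\|H\|_{\rm HS}^2\le C .
\end{equation}

At a zero of $\mathcal D_\mu$ there is a nonzero $f\in L^2$ with $(I+K)f=0$. Then $Y=Rf$ is a bounded nonzero solution of \eqref{eq:A}. It decays exponentially, and $(Y'',DY')$ is an eigenfunction. The same map sends Jordan chains of $I+K$ injectively to Jordan chains of \eqref{eq:lin}. Thus the order of the zero is at most the algebraic multiplicity of the eigenvalue.

\begin{lemma}\label{lem:limit}
Under the hypothesis on the Floquet exponents in Proposition \ref{prop:criterion}, $\mu\log\mathcal D_\mu\to-h+h_1$ near $\lambda_0$, where $h_1$ is holomorphic in $\{\Re\lambda>0\}$.
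\end{lemma}

\begin{proof}
Near $\lambda_0$ we have $\log\mathcal D_\mu=\sum_{j\ge2}(-1)^{j-1}j^{-1}\int H^j(x,x)\dd x$. By \eqref{eq:H}, the sum of the integrands is $O(\omega^2)$.

Translate by points $x_\mu$ as in Lemma \ref{lem:tail}(iii). On compact sets $m\ge m_0>0$, so the equation $A_\lambda y=f$ bounds $y'$ locally in terms of $\|f\|_\infty$. The columns of $R$ are uniformly Lipschitz apart from their unit jump. Hence the columns of $R$ and $K$ are locally precompact. Their limits decay and solve the inviscid equations on the periodic wave. Such solutions are unique, because $m>0$ and \eqref{eq:floquet} is hyperbolic at $\lambda_0$. Denote the limiting operators by a superscript $B$. Since $x_\mu\to-\infty$, the kernel of $H$ converges pointwise to that of
\[
H^B=(I+K^0)^{-1}(I+K^B)-I .
\]
This holds for all $\Re\lambda>0$, and $H^B$ has a continuous kernel, of size $O(\sqrt B)$ by \eqref{eq:H}.

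Let $\tau$ denote the mean of the diagonal of a periodic kernel; it has the trace property. Lemma \ref{lem:tail}(ii) and (iv) give
\[
\mu\log\mathcal D_\mu\to\int_0^{B_*}\bigl[\tau\log(I+H^B)-\tau H^B\bigr]\dd\mm .
\]
The integral of $\tau H^B$ is holomorphic in the half-plane. It remains to show that, for each inviscid wave,
\begin{equation}\label{eq:thouless}
\partial_\lambda\tau\log(I+K)=-\tau\bigl((\partial_\lambda C)(\partial_x-C)^{-1}\bigr)=-\partial_\lambda\nu .
\end{equation}
The first equality follows from $I+K=(\partial_x-C)R$.

The second is a formula of Johnson--Moser type \cite{JM}. Let $\bG$ be the Green matrix of \eqref{eq:floquet}; then $\bG(x,x-0)$ is the projection on the decaying Floquet solution. First-order perturbation theory gives
\[
\partial_\lambda\nu=\bigl\langle m^{-1}(2\sigma\bG_{yy}-2\lambda\bG_{Yy})(x,x-0)\bigr\rangle .
\]
A source $f$ in the equation for $y'$ produces $Y=-(\partial_x-C)^{-1}A^{-1}mf$ and $y=CY-A^{-1}mf$. Here $A=-m\partial_x+2\lambda\sigma$, and the kernel of $A^{-1}$ vanishes for $x'<x$. Therefore $\partial_\lambda\nu=\tau\bigl((2\lambda-2\sigma C)(\partial_x-C)^{-1}A^{-1}\bigr)$. Since $\partial_\lambda C=A^{-1}(2\lambda-2\sigma C)$, this is \eqref{eq:thouless}.
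\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
If the conclusion fails, a diagonal argument gives profiles with $\mu\to0$ for which $\mathcal D_\mu$ has $o(1/\mu)$ zeros in every compact subset of the half-plane. By \eqref{eq:detbound} and \cite[Theorem 4.1.9]{Hormander}, a subsequence of the subharmonic functions $\mu\log|\mathcal D_\mu|$ converges in $L^1_{\rm loc}$. The limit has zero Laplacian, so it is the real part of a function holomorphic in the half-plane. By Lemma \ref{lem:limit}, $h$ extends, contrary to the hypothesis.
\end{proof}

\section{Floquet analysis near the critical Mach number}\label{sec:floquet}

We now fix $T$, let $\eta\to0$, and put $\eps=\sqrt{2T\eta}$. Section \ref{sec:complex} continues the waves \eqref{eq:wave} to complex periods. Sections \ref{sec:reduction} and \ref{sec:edge} remove the short-wave mode and locate the band edge. Sections \ref{sec:crest} and \ref{sec:sign} treat the peaked limit, and Section \ref{sec:multi} shows that $h$ is multivalued.

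\subsection{Waves with complex period}\label{sec:complex}
Set
\[
v=v_s+\eta\xi,\qquad N=\frac{n_0(v)}{n_0(v_s)}=1+O(\eta^2\xi^2),\qquad \dd s=\frac{\eps\sqrt N}m\dd x .
\]
Then $m=\eps^2\xi(1+O(\eta))$. By \eqref{eq:identities}, equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:newton}
\tfrac12\xi_s^2+V(\xi)=E,\qquad V(1)=0,\qquad V'(\xi)=\frac{m(v\Pi-1)}{2T\eta^2N}=\xi(\xi-1)(1+O(\eta)),
\end{equation}
where $E=n_0(v_s)(e^B-1)/(2T\eta^3)$. All coefficients are analytic functions of $w=(\xi,\xi_s)$ on a fixed large polydisc. The level $E_*=V(0)$ is the peaked wave; in the time $s$ it is homoclinic to the saddle $w=0$. Let $P$ be the period in $s$, let $P_0=2\pi+O(\eta)$ be its value at $E=0$, and let $\ell=\oint\dd x$.

Near the saddle we use the coordinates of Theorem \ref{thm:moser}:
\[
\xi=z_1+z_2+O(|z|^2),\qquad J=z_1z_2,\qquad (z_1)_s=-\alpha(J)z_1,\qquad (z_2)_s=\alpha(J)z_2 .
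\]
Here $\alpha:=\alpha(0)=1+O(\eta)$ and $E_*-E=2\alpha^2J+O(J^2)$. An orbit close to the homoclinic one consists of two arcs. The inner arc runs from $z_1=r_0$ to $z_2=r_0$, for a fixed small $r_0$, and lasts $\Pin=\alpha(J)^{-1}\log(r_0^2/J)$. The outer arc lasts $\Pout(J)$, which is analytic at $J=0$. Hence
\begin{equation}\label{eq:J}
J=ce^{-\alpha P}\bigl(1+O(|Pe^{-\alpha P}|)\bigr),\qquad c>0 .
\end{equation}
For $\beta>0$ let $\mathcal S=\{\Re P\ge P_0,\ -\beta\le\Im P\le0\}$. We write $f=O_1(r)$ if $|f|\le Cr$ on $\mathcal S$ and $|\mathrm df/\mathrm dE|\le Cr|P|$ for $\Re P\ge P_0+1$.

\begin{lemma}\label{lem:complex}
Let $\beta>0$ be small and fixed. For small $\eta$, the wave continues analytically to $P\in\mathcal S$. On the line $s\in\R P$ it is bounded, $\xi\ne0$, $\oint|w||\mathrm ds|\le C$ and $|\ell|\asymp\eps$. Moreover:
\begin{enumerate}
\item[(i)] If $f(w)$ is analytic and bounded by $r$, then $\av f=O_1(r)$.
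\item[(ii)] The function $S(P)=\av{(\xi-1)^2}$ satisfies $|S'|\asymp|Pe^{-\alpha P}|$ and $|\arg S'|\le\pi/8$.
\item[(iii)] We have $\dd\mm=c_\eta\varpi(P)\dd P$ with $c_\eta>0$. The function $\varpi$ is analytic except for a simple pole at $P_0$. For $\Re P\ge P_0+1$ it satisfies $|\varpi|\asymp|e^{-\alpha P}|$ and $|\arg\varpi|\le\pi/8$.
\end{enumerate}
As functions of $P-P_0$, both $S$ and $\varpi$ converge as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $a(\xi)$ be the analytic root of $a^2=2V$ with $a'(1)>0$. Define $\varphi$ by $a=\sqrt{2E}\cos\varphi$, $\xi_s=-\sqrt{2E}\sin\varphi$. Then $\varphi_s=a'(\xi)$, which vanishes only at $\xi=0$, and simply. Thus $\eps^{-1}\mathrm dx/\mathrm d\varphi$ is a bounded analytic function of $\xi$.

For $\eta=0$ one computes $\mathrm d^2\xi/\mathrm da^2=-(1+\xi)/(3\xi^3)$, which has positive derivative. Since $P=\int_0^{2\pi}(\mathrm d\xi/\mathrm da)(\sqrt{2E}\cos\varphi)\dd\varphi$, it follows that $\mathrm dP/\mathrm dE>0$ on $[0,E_*)$. This gives the continuation for bounded $P$, and \eqref{eq:J} gives it for large $P$. In the latter case we follow the line through the point $z_1=z_2=\sqrt J$. On the inner arc $z_{1,2}=\sqrt Je^{\mp\alpha(J)s}$ have small arguments, so $|\xi|\asymp|z_1|+|z_2|$. The rest of the path is close to the real outer arc. This proves the first assertions.

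At fixed $\varphi$ we have $\partial_E\xi=a/(2Ea')$ and $\partial_E\xi_s=\xi_s/(2E)$. Hence $\oint|\partial_Ew||\mathrm d\varphi|\le C|P|$ when $E$ is away from zero, which proves (i). More precisely,
\begin{equation}\label{eq:Ederiv}
\frac{\mathrm d}{\mathrm dE}\oint f(\xi)\dd\varphi=\frac1{2E}\oint f'(\xi)a(\xi)\dd s=\frac{f'(0)a(0)}{2E_*}P+O(1).
\end{equation}
So $\mathrm dS/\mathrm dE=c(\eta)P+O(1)$, with $c(\eta)$ real and continuous.

For $\eta=0$ put $L=\oint\xi\dd s$ and $\Theta=\oint\xi_s^2\dd s$. The equation $\xi_{ss}=\xi-\xi^2$ gives $S=\Theta/L$ and $P-L=\oint(1-\xi)^2\dd s$. We have $\mathrm d\Theta/\mathrm dE=P$, and \eqref{eq:Ederiv} with $f=\sqrt{(1+2\xi)/3}$ gives $\mathrm dL/\mathrm dE=(L-P)/(6E)$. Therefore $\mathrm dS/\mathrm dE\ge P/L$ for real $P$. Together with \eqref{eq:J}, this proves (ii) for small $\beta$ and $\eta$.

Finally, for $\eta=0$ we have $\varpi=L\,(\mathrm dE/\mathrm dP)\big/\oint\xi^{-1}\xi_s^2\dd s$, and for $\eta>0$ the integrands change by factors $1+O(\eta)$. Since $\xi^{-1}\xi_s^2=O(|w|)$, the denominator has a positive limit as $P\to\infty$. This gives (iii).
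\end{proof}

\subsection{Removing the short wave}\label{sec:reduction}
In \eqref{eq:floquet} put $F=\lambda^2Y+p$, $\zeta=my'$ and $\Lambda=1/(2\lambda\sigma)$, so that $y=\Lambda(F+\zeta)$. With $\bu=(F,\chi,p)^{\mathsf T}$ the system reads
\begin{equation}\label{eq:system}
\bu'=\bA\bu+\Lambda\bb\zeta,\qquad m\zeta'=2\lambda\sigma\zeta-mF',
\end{equation}
\[
\bA=\begin{pmatrix}\Lambda(\lambda^2+n)&n&0\\0&0&v/n\\ \Lambda n&n&0\end{pmatrix},\qquad \bb=\begin{pmatrix}\lambda^2+n\\0\\n\end{pmatrix}.
\]
Here $\lambda$ ranges over a fixed compact subset of $\mathbb C\setminus\{0\}$. Let $\bA_0(\lambda)$ be the matrix $\bA$ at $\eta=0$, where $v=n=1$.

The graph $\zeta=\bj\bu$ of a row vector $\bj$ is invariant if
\begin{equation}\label{eq:riccati}
\bj=\Lambda(m\bh+\partial\bj),\qquad \bh=\bigl((1,0,0)+\bj\bigr)\bB,\qquad \bB=\bA+\Lambda\bb\bj,
\end{equation}
where $\partial:=m\partial_x=\eps\sqrt N\partial_s$. Each iteration of \eqref{eq:riccati} on analytic functions of $w$ gains a factor $\eps$. Finitely many iterations from $\bj=0$ give $\bj^\flat(w)=O(\eps^2|w|)$ with residual $O(\eps^{12}|w|)$. Let $\bB^\flat$ be the corresponding matrix $\bB$. In the variables $\mathbf W=(\bu,\zeta-\bj^\flat\bu)$, system \eqref{eq:system} becomes
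\begin{equation}\label{eq:W}
\mathbf W_s=\bigl(\bD+\bE(w)\bigr)\mathbf W,\qquad \bD=\diag(0,0,0,d),\qquad d=\frac{2\lambda\sigma}\eps .
\end{equation}
Here $\bE=O(\eps|w|)$, and its lower left $1\times3$ block is $O(\eps^{11}|w|)$. Deleting that block gives what we call the \emph{formal system}.

Fix $g>0$. We call $(\lambda,P)$ \emph{admissible} if $P\in\mathcal S$, $\Re(\lambda P)\ge0$ and $|1-e^{-dP}|\ge g$.

\begin{lemma}\label{lem:reduction}
For $P\in\mathcal S$, the monodromy of $\bu'=\bB^\flat\bu$ is conjugate to $e^{\ell\bQ}$, where
\begin{equation}\label{eq:Q}
\bQ=\av{\bB^\flat}+O_1(\eps^5)=\bA_0+O(\eps^2).
\end{equation}
For admissible $(\lambda,P)$, three Floquet exponents of \eqref{eq:system} are the eigenvalues of an analytic matrix $\bQ+O(\eps^{11})$. The fourth multiplier is $e^{dP}(1+O(\eps))$.
\end{lemma}

\begin{proof}
Since $\oint|\mathrm dx|=O(\eps)$ and $\bB^\flat=\bA_0+O(\eps^2)$, the contraction principle gives a periodic $\bG=O(\eps^3)$ of mean zero with
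\[
\bG'=\bB^\flat(I+\bG)-(I+\bG)\bQ,\qquad \bQ=\av{\bB^\flat}+\av{(\bB^\flat-\bA_0)\bG}.
\]
Write this equation in the variable $\varphi$ and differentiate in $E$, as in Lemma \ref{lem:complex}(i). This gives $\partial_E\bG=O(\eps^3|P|)$, and \eqref{eq:Q} follows.

For admissible $(\lambda,P)$, the periodic Green function of $\partial_s-d$ on the line $\R P$ is bounded by $1/g$. Since $\oint|w||\mathrm ds|\le C$, the Riccati equation for an invariant graph of \eqref{eq:W} has a periodic solution of size $O(\eps^{11})$, again by contraction. This triangularizes \eqref{eq:W} and proves the remaining assertions.
\end{proof}

\subsection{The band edge}\label{sec:edge}
The eigenvalues $\nu$ of $\bA_0$ solve $(\lambda^2-2\lambda\sigma\nu)(1-\nu^2)=\nu^2$, with $\sigma=\sqrt T$. None is imaginary when $\Re\lambda>0$. Letting $\lambda\to+\infty$ shows that exactly one then has negative real part. With $\lambda=i\Omega$ and $\nu=-ik$ the equation is
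\begin{equation}\label{eq:band}
\Omega^2+2\sigma\Omega k=\frac{k^2}{1+k^2}.
\end{equation}
Define $\delta\in(0,\frac12)$ and $k_*,\Omega_*>0$ by
\begin{equation}\label{eq:delta}
T=\frac{\delta^3}{1-2\delta},\qquad k_*^2=\frac{1-\delta}\delta,\qquad \Omega_*^2=(1-\delta)(1-2\delta).
\end{equation}
At $\Omega=\Omega_*$, equation \eqref{eq:band} has the double root $k_*$ and a negative simple root, and its $\Omega$-derivative at $k_*$ is nonzero. We call the two exponents near $-ik_*$ \emph{the pair}, and we denote the square of their difference by $\Delta$. For $\bA_0$, the function $\Delta$ has a simple zero at $\lambda=i\Omega_*$. For $\lambda=i\Omega_*+r$ with small real $r\ne0$, the pair has real parts of opposite signs and of size $\sqrt{|r|}$.

By \eqref{eq:Q}, the pair of $\bQ$ coalesces at a unique point $\lambda^\flat(P)=i\Omega_*+O(\eps^2)$ in a fixed neighborhood of $i\Omega_*$. For admissible $(\lambda,P)$ in this neighborhood, the exact pair satisfies
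\begin{equation}\label{eq:Delta}
\Delta(\lambda,P)=c(\lambda,P)\bigl(\lambda-\lambda^\flat(P)\bigr)+O(\eps^{11}),
\end{equation}
where $c(\lambda,P)$ tends to a nonzero constant as $(\lambda,\eta)\to(i\Omega_*,0)$.

\begin{lemma}\label{lem:edge}
There are a real $\Omega_\eta=\Omega_*+O(\eta)$ and a constant $c_T>0$ such that
\begin{equation}\label{eq:edge}
\lambda^\flat(P)=i\Omega_\eta+ic_T\eta^2S(P)+O_1(\eps^5).
\end{equation}
\end{lemma}

\begin{proof}
At $P=P_0$ the coefficients are constant. The dispersion relation is \eqref{eq:band} with the real term $m(1)k^2$ added on the left, so it has a double root at a real $\Omega_\eta$. Thus $\lambda^\flat(P_0)=i\Omega_\eta+O(\eps^{11})$.

Put $\hat S=\eta^2S=\av{(v-1)^2}$ and $m_1=m(1)=O(\eta)$. Up to analytic functions of $w$ of size $O(\eta^3)$,
\begin{gather*}
n=1-m_1(v-1)-T(v-1)^2,\qquad m=m_1+2T(v-1)-3T(v-1)^2,\\
\partial^2m=-2Tm(v-1).
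\end{gather*}
The last relation follows from $\partial v=-q$ and $\partial q=m(vn-1)$. We also have the exact identities $\av{vn}=1$ and $\av{\partial m}=0$. Hence, modulo $O_1(\eta^3)$,
\begin{gather*}
\av{v}=1+T\hat S,\qquad \av n=1-T\hat S,\qquad \av{v/n}=1+2T\hat S,\\
\av m=m_1+(2T^2-3T)\hat S,\qquad \av{m^2}=m_1^2+4T^2\hat S,\qquad \av{\partial^2m}=-4T^2\hat S .
\end{gather*}
Let $\bh_0$ be the first row of $\bA_0$. From \eqref{eq:riccati},
\[
\bj^\flat=\Lambda\bh_0\Bigl[m+\Lambda\partial m+\Lambda^2\partial^2m+\Lambda m^2\bigl(\Lambda(\lambda^2+1)+\bA_0\bigr)\Bigr]+O(\eps^5).
\]
Since $4T^2\Lambda^2\lambda^2=T+O(\eta)$, we obtain
\[
\av{\bj^\flat}=\av{\bj^\flat}\big|_{P_0}+\Lambda\hat S\,\bh_0\bigl[2T^2-2T+4T^2\Lambda\bA_0\bigr]+O_1(\eps^5).
\]
On an eigenvector with eigenvalue $\nu$, the new term changes $\zeta$ by $\hat my'$, where
\[
\hat m=\hat S(2T^2-2T+4T^2\Lambda\nu)=2T\hat S\,(T-1-\sigma k/\Omega).
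\]
To first order in $\hat S$, relation \eqref{eq:band} is therefore replaced by
\[
\Omega^2+2\sigma\Omega k+(m_1+\hat m)k^2=\frac{(1-T\hat S)k^2}{1+T\hat S+k^2}.
\]
At a double root the variation of $k$ drops out. This gives \eqref{eq:edge} with
\[
c_T=\frac{Tk_*^2}{2(\Omega_*+\sqrt Tk_*)}\Bigl[2-\delta-\delta^2+2\Bigl(\frac{\sqrt Tk_*}{\Omega_*}-T\Bigr)\Bigr].
\]
By \eqref{eq:delta}, $\sqrt Tk_*/\Omega_*=\delta/(1-2\delta)>T$, so $c_T>0$.
\end{proof}

The function $S$ is real for real $P$. By Lemma \ref{lem:complex}(ii), $-\Im S\ge c|Pe^{-\alpha P}|$ on the ray $\Im P=-\beta$. Lemma \ref{lem:edge} and \eqref{eq:J} then give
\begin{equation}\label{eq:arch}
\Re\bigl(\lambda^\flat(P)-\lambda^\flat(\infty)\bigr)\ge c\,\eps^4|Pe^{-\alpha P}|,\qquad P\in\mathcal S,\quad \Im P=-\beta .
\end{equation}
For large $P$ this is smaller than the error in \eqref{eq:Delta}. We need the exact structure there.

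\subsection{Passage through a crest}\label{sec:crest}
Let $|\lambda-i\Omega_*|\le c_1\eps$, with $c_1$ so small that $|\Re d|\le\alpha/4$. Near the saddle we conjugate \eqref{eq:W} by $I+\bG(z_1,z_2)$ to the system with matrix $\bD+J\mathbf C(J)$, where $\mathbf C=\diag(\mathbf C_1,C_2)$ has blocks of sizes $3$ and $1$. The equation to be solved is
\[
\alpha(J)(z_2\partial_{z_2}-z_1\partial_{z_1})\bG-[\bD,\bG]=\bE+\bE\bG-(I+\bG)J\mathbf C .
\]
The block-diagonal functions of $J$ on the right are removed by the choice of $\mathbf C$. On the remaining terms the divisors are $j\alpha(J)$ with $j\in\mathbb Z\setminus\{0\}$ and $j\alpha(J)\pm d$ with $j\in\mathbb Z$. They are at least $c(1+|j|)$ in modulus, since $d$ is large and almost imaginary. The contraction principle, in the algebra of absolutely convergent power series on a fixed small bidisc, gives analytic $\bG,\mathbf C=O(\eps)$ with $\bG(0)=0$.

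Let $\mathbf M_{\rm out}(\lambda,J)$ be the backward transfer matrix over the outer arc in these frames. For $|J|\le\eps^2$ it equals $\diag(I,e^{-d\Pout})+O(\eps)$, and $|e^{-d\Pout}|\asymp1$. The inverse monodromy is conjugate to
\begin{equation}\label{eq:M}
\mathbf M(\lambda,J,X,Z)=\diag\bigl(e^{-X\mathbf C_1(J)},Z\bigr)\,\mathbf M_{\rm out}(\lambda,J),
\end{equation}
evaluated at $X=J\Pin$ and $Z=e^{-(d+JC_2)\Pin}$. We now let $J,X,Z$ vary independently in
\begin{equation}\label{eq:polydisc}
|J|,|X|<\eps^2,\qquad |Z|<z_0 ,
\end{equation}
where the constant $z_0$ is so small that $|Ze^{-d\Pout}|\le\frac12$.

\begin{lemma}\label{lem:Phi}
On \eqref{eq:polydisc}, the pair of $\mathbf M$ coalesces at a unique point $\lambda=\Phi(J,X,Z)$ of the disc $|\lambda-i\Omega_*|\le c_1\eps$, and $\Phi$ is holomorphic. If $P\in\mathcal S$ and $|J|\le\eps^3$, then
\begin{equation}\label{eq:Phi}
\begin{gathered}
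\Phi(0,0,Z)=\lambda^\flat(\infty)+O(\eps^{10}),\\
\Phi(J,J\Pin,Z)-\Phi(0,0,Z)=\lambda^\flat(P)-\lambda^\flat(\infty)+O(\eps^8|PJ|).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Three eigenvalues of $\mathbf M$ are $1+O(\eps)$, and they are separated from the fourth. For the formal system all the matrices above are block upper triangular, and these three eigenvalues are those of the upper left block, which does not depend on $Z$. At $J=X=0$ this block is conjugate to $e^{-\ell\bQ}|_{P=\infty}$, by a matrix $I+O(\eps)$. On \eqref{eq:polydisc} it varies by $O(\eps^3)$. Its logarithm divided by $-\ell$ is thus conjugate to $\bA_0(\lambda)+O(\eps^2)$.

By Rouch\'e's theorem, the formal $\Delta$ has a unique simple zero $\Phi^\flat(J,X)$ in the disc, and $\Phi^\flat(J,J\Pin)=\lambda^\flat(P)$. Restoring the deleted block changes $\mathbf M$ by $O(\eps^{11})$. Hence $\Phi$ exists and $\Phi-\Phi^\flat=O(\eps^{10})$. Cauchy's estimate in $J$ and $X$ gives \eqref{eq:Phi}.
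\end{proof}

\subsection{Absorption at the sonic crest}\label{sec:sign}
For $J=X=0$, the matrix $\mathbf M$ describes solutions of \eqref{eq:system} on the real homoclinic orbit, with $s=0$ at the middle of the outer arc. Such solutions have limits $\bu\to\bu_\pm$ and $e^{-ds}\zeta\to\zeta_\pm$ as $s\to\pm\infty$. An eigenvalue $1/\rho$ of $\mathbf M$ corresponds to
\begin{equation}\label{eq:bloch}
\bu_+=\rho\bu_-,\qquad \zeta_+=\rho Z'\zeta_-,\qquad Z'=Ze^{-d\Pout},\qquad |Z'|\le\tfrac12 .
\end{equation}
Thus $Z'$ is a transmission coefficient for the short wave at a crest, and $Z=0$ means total absorption. Put $\lambda_\infty=\Phi(0,0,0)$. Let $\mathfrak a(T,\eta)$ be the value of $\zeta_-$ for the solution belonging to the double multiplier at $\lambda=\lambda_\infty$, $Z=0$, normalized by $F_+=1$.

\begin{lemma}\label{lem:sign}
We have $\Re\Phi(0,0,Z)\ge0$ for $|Z|<z_0$. If $\mathfrak a\ne0$, then $\Re\lambda_\infty>0$.
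\end{lemma}

\begin{proof}
For real coefficients, \eqref{eq:floquet} implies
\[
(my')'-2\lambda\sigma y'+\lambda^2y+n(y+\chi)=0,\qquad -p'+n(y+\chi)=0 .
\]
Multiply by $\bar y$ and $\bar\chi$, add, and take imaginary parts. With $\Omega=\Im\lambda$,
\begin{equation}\label{eq:flux}
\bigl[\Im(\zeta\bar y)-\Omega\sigma|y|^2-\Im(p\bar\chi)\bigr]'=2\Re\lambda\,\bigl(\sigma\Im(y'\bar y)-\Omega|y|^2\bigr).
\end{equation}
Write $\lambda=-r+i\Omega$ with $0\le r\le c_1\eps$, and define
\[
\zeta^\sharp=e^{2r\sigma s/\eps}\zeta,\qquad \mathfrak F=\frac{|\zeta^\sharp|^2-|F|^2}{4\Omega\sigma}-\Im(p\bar\chi).
\]
For $r=0$, $\mathfrak F$ is the bracket in \eqref{eq:flux} and is conserved.

Consider a solution of \eqref{eq:bloch} belonging to the pair, with $|\bu_-|=1$. The last row of \eqref{eq:W} and $|Z'|\le\frac12$ give $\zeta_\pm=O(\eps^{11})$, and then $\zeta^\sharp=O(\eps^2)$. Also $\bu=\bu_-+O(\eps)$, and $\bu_-$ is within $o(1)$ of the one-dimensional eigenspace of $\bA_0(i\Omega_*)$ for $-ik_*$.

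We compare the matrix of the system for $(\bu,\zeta^\sharp)$ with its value at $r=0$. The $3\times3$ block changes by $-r(\partial_\lambda\bA_0(i\Omega_*)+O(\eps))\,\mathrm dx/\mathrm ds$. The other entries change by $O(r|w|^{1/2})$, because $|\Re d|\le\alpha/4$. They contribute only $O(r\eps^2)$ to the total variation of $\mathfrak F$. The contribution of the block is read off from \eqref{eq:flux} with $m=0$ and $y'=-ik_*y$. Since $\ell\asymp\eps$,
\begin{equation}\label{eq:gain}
\mathfrak F(+\infty)-\mathfrak F(-\infty)=2r\ell\bigl(\sigma k_*+\Omega_*+o(1)\bigr)|\Lambda F_-|^2 .
\end{equation}
If $|\rho|=1$, then \eqref{eq:bloch} shows that the left side equals
\begin{equation}\label{eq:loss}
\frac{|Z'|^2-1}{4\Omega\sigma}|\zeta_-|^2\le0 .
\end{equation}

Hence neither multiplier of the pair lies on the unit circle in the half-disc $\Re\lambda<0$. At $\lambda=i\Omega_*-c_1\eps/2$ one lies inside and one outside, by Section \ref{sec:edge}. The same then holds in the whole half-disc, so they cannot coalesce there. This proves $\Re\Phi\ge0$.

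If $\Re\lambda_\infty=0$, continuity from the left shows that the double multiplier has modulus one. Then \eqref{eq:gain} and \eqref{eq:loss}, with $r=0$, force $\zeta_-=0$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
There is a set $\mathcal T$, finite in every bounded interval, such that for $T\notin\mathcal T$ the zeros of $\mathfrak a(T,\cdot)$ are isolated in some interval $(0,\eta_0)$.
\end{lemma}

\begin{proof}
We use $\delta$ from \eqref{eq:delta} in place of $T$, and show that the problem \eqref{eq:bloch} with $Z=0$ extends analytically to $\delta=0$. Fix $\delta_1<\frac12$ and put
\[
\lambda=i\Omega_*+\delta\hat\lambda,\qquad \hat\bu=(\hat F,\hat\chi,\hat p)=(\Lambda F,\chi/\delta,k_*p),\qquad \hat\zeta=\Lambda\zeta .
\]
Then $y=\hat F+\hat\zeta$, and \eqref{eq:system} becomes
\begin{gather*}
\hat F_s=\delta\sqrt\eta\,\tilde m\,\frac{\delta}{2\lambda\sigma k_*}\Bigl(\frac{\lambda^2+n}\delta\,y+n\hat\chi\Bigr),\qquad \hat\chi_s=\delta\sqrt\eta\,\tilde m\,\frac{v\hat p}{n(1-\delta)},\\
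\hat p_s=\delta\sqrt\eta\,\tilde m\,n(y+\delta\hat\chi),\qquad \hat\zeta_s=\frac d{\sqrt N}\hat\zeta-\hat F_s ,
\end{gather*}
where $d=\lambda\sqrt{2/\eta}/(1-\eta)$ and $\tilde m=k_*m/(\delta\eps\sqrt{\eta N})$. By \eqref{eq:delta}, the functions $V$, $N$, $\tilde m$, $\sigma k_*/\delta$ and $(\lambda^2+n)/\delta$ are analytic for $0\le\delta\le\delta_1$, and $\tilde m/\xi$ and $\sigma k_*/\delta$ are positive. At $\delta=\eta=0$, the rescaled relation \eqref{eq:band} is $2k=3+2i\hat\lambda-k^{-2}$. For $\hat\lambda=0$ it reads $(k-1)^2(2k+1)=0$. So the band edge is nondegenerate on all of $[0,\delta_1]$.

For $|\hat\lambda|\le c\sqrt\eta$, solve this system backward from $s=+\infty$ with $\zeta_+=0$. The Volterra series converges uniformly, and one integration by parts gives $e^{-ds}\hat\zeta=O(\delta\eta)|\hat\bu_+|$. The logarithm of the map $\hat\bu_+\mapsto\hat\bu_-$, divided by $-\delta\sqrt\eta\int\tilde m\dd s$, is therefore analytic up to $\delta=0$, and lies within $O(\eta)$ of the rescaled matrix $\bA_0$. By Rouch\'e's theorem, the band edge and its eigenvector are real-analytic on $[0,\delta_1]\times(0,\eta_0)$, with $\eta_0=\eta_0(\delta_1)$. So is $\mathfrak a/\delta$.

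As $\delta\to0$ with $\eta$ fixed, $\hat\bu$ becomes constant and $\hat F_s/(\delta\tilde m)$ tends to a nonzero constant, because the double exponent is nonzero. Integrating the last equation shows that $\mathfrak a/\delta$ tends to a nonzero multiple of $\int\tilde m\,e^{-ds}\dd s$. In the time $t=s/(1-\eta)$ this is a nonzero multiple of the integral $\mathcal I(\eta)$ of Lemma \ref{lem:fourier}, which does not vanish identically.

Choose $\eta\in(0,\eta_0)$ with $\mathcal I(\eta)\ne0$. For this $\eta$, the function $\mathfrak a/\delta$ has finitely many zeros in $[0,\delta_1]$. For every other $\delta$, the analytic function $\mathfrak a(T,\cdot)$ is not identically zero.
\end{proof}

We can now show that the arch of branch points stays off the imaginary axis.

\begin{lemma}\label{lem:gap}
Suppose $\mathfrak a\ne0$. There is $r_\eta>0$ such that $\Delta(\lambda,P)$ is bounded away from zero for $P\in\mathcal S$ with $\Im P=-\beta$, and $|\lambda-i\Omega_*|\le c_1\eps$ with $0\le\Re\lambda\le r_\eta$.
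\end{lemma}

\begin{proof}
By \eqref{eq:Phi} and Lemma \ref{lem:sign}, $\Re\lambda^\flat(\infty)\ge-C\eps^{10}$. Unless $P$ is so large that $|J|\le\eps^3$, estimate \eqref{eq:arch} gives $\Re\lambda^\flat(P)\ge c\eps^7$, and \eqref{eq:Delta} applies.

Let $|J|\le\eps^3$. The true value of $Z$ in \eqref{eq:M} satisfies $|Z|\le Ce^{-c/\eps}\le z_0/2$. The function $\Re\Phi(0,0,\cdot)$ is harmonic and nonnegative on $|Z|<z_0$. Harnack's inequality, \eqref{eq:Phi} and \eqref{eq:arch} give
\[
\Re\Phi(J,J\Pin,Z)\ge\Re\Phi(0,0,Z)\ge\tfrac13\Re\lambda_\infty>0 .
\]
Since $|\Delta|\asymp|\lambda-\Phi|$, the lemma follows.
\end{proof}

\subsection{Two analytic continuations}\label{sec:multi}

\begin{proposition}\label{prop:multi}
For every $T>0$ and $g_0>0$ there is $\eta_1>0$ with the following property. If
\begin{equation}\label{eq:good}
0<\eta<\eta_1,\qquad \dist\bigl(\Omega_*\sqrt{2/\eta},\mathbb Z\bigr)>g_0,\qquad \mathfrak a(T,\eta)\ne0,
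\end{equation}
then all hypotheses of Proposition \ref{prop:criterion} hold. In particular, $h$ has no holomorphic extension to $\{\Re\lambda>0\}$.
\end{proposition}

\begin{proof}
For $\lambda$ near $\lambda_0$ every $P\in\mathcal S$ is admissible. Lemma \ref{lem:reduction} gives the required Floquet structure, and $\nu$ is bounded and analytic on $\mathcal S$.

\medskip\noindent\textbf{1. The contours.}
Let $\Gamma_1$ and $\Gamma_2$ run vertically from $P_0$ to the depths $\beta/3$ and $\beta$, respectively, and then horizontally to infinity. Let $\Gamma_0$ be their common segment. By Cauchy's theorem, near $\lambda_0$,
\begin{equation}\label{eq:hj}
h(\lambda)=\int_{\Gamma_j}\bigl(\nu(\lambda,P)-\nu(\lambda,P_0)\bigr)\dd\mm,\qquad j=1,2 .
\end{equation}
Each integral continues along any path in $\{\Re\lambda>0\}$ on which $(\lambda,P)$ is admissible and $\nu$ stays uniformly simple for $P\in\Gamma_j$.

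On the paths below, $\Im\lambda\ge0$, and either $\Re\lambda\ge1$ or $\Im\lambda=\Omega_*+O(\eta)$. Then $\Re(\lambda P)\ge0$. If $\Re(\lambda P)\ge g_1\eps$, with $g_1$ small in terms of $g_0$, then $|e^{-dP}|$ is bounded away from $1$. Otherwise $\Re\lambda$ and $|P-P_0|$ are $O(g_1\eps)$, and
\[
dP=2\pi i\,\Omega_*\sqrt{2/\eta}+O(g_1)+o(1).
\]
So \eqref{eq:good} guarantees admissibility, with $g$ depending only on $g_0$ and $T$.

\medskip\noindent\textbf{2. The paths.}
Write $\lambda=i\Omega_\eta+ic_T\eta^2z$, so that $\Re\lambda>0$ means $\Im z<0$. By \eqref{eq:Delta} and \eqref{eq:edge}, for bounded $z$,
\begin{equation}\label{eq:model}
\eta^{-2}\Delta=c_2\bigl(z-S(P)\bigr)+o(1),\qquad c_2\ne0 .
\end{equation}
By Lemma \ref{lem:complex}(ii), $S$ is univalent on $\mathcal S$. It maps the horizontal rays to graphs over the real axis that end at $S(\infty)$, and deeper rays give lower graphs. Put $P_1=P_0+1-2i\beta/3$ and $z_*=S(P_1)$. This point lies below $S(\Gamma_1)$ and above $S(\Gamma_2)$. Since $\beta$ is small, the images of the vertical segments lie strictly to its left.

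Both paths start with the segments from $\lambda_0$ to $1+i\Omega_\eta$, then to $z=-iR_1$, and then to $z=\Re z_*-iR_1$, where $R_1$ is a large constant. Along them $\nu$ stays simple, by Lemma \ref{lem:reduction} and \eqref{eq:Delta}, and it becomes a member of the pair.

The first path now goes straight up to $z_*$. It stays at a fixed distance from $S(\Gamma_1)$, so the integral over $\Gamma_1$ continues along it.

The second path goes right to $\Re z=S(\infty)+1$, up to the line $\Re\lambda=\min\{r_\eta,\eta^3\}$, left along this line to $\Re z=\Re z_*$, and down to $z_*$. It stays at a fixed distance from $S(\Gamma_2)$ except near $S(\infty)$, where Lemma \ref{lem:gap} applies. So the integral over $\Gamma_2$ continues along it.

\medskip\noindent\textbf{3. The two values differ.}
For $P\in\Gamma_0$, $\Delta$ does not vanish in the region enclosed by the two paths. Hence the two continuations of $\nu$ agree on $\Gamma_0$. The mean of the pair is analytic and bounded between the two contours, so it contributes equally to both integrals. The difference of the two values at $z_*$ is thus
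\[
\frac12\Bigl(\int_{\Gamma_2\setminus\Gamma_0}-\int_{\Gamma_1\setminus\Gamma_0}\Bigr)\sqrt\Delta\dd\mm ,
\]
where the roots are continuous and agree at the common initial point.

Divide by $\eta c_\eta$ and let $\eta\to0$, using \eqref{eq:model} and Lemma \ref{lem:complex}(iii). Between the contours, the limit $z_*-S(P)$ has only the simple zero $P_1$. Collapsing the contours on the horizontal ray from $P_1$, we find that the limit is a nonzero multiple of
\[
\int_{P_1}^{P_1+\infty}\sqrt{S(P)-S(P_1)}\,\varpi(P)\dd P .
\]
By Lemma \ref{lem:complex}, the integrand has argument in $[-3\pi/16,3\pi/16]$, so this integral is nonzero. For small $\eta$ the two continuations of $h$ differ.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first pass from an unstable eigenvalue to orbital instability. Theorem \ref{thm:NSP} then follows at once. For Theorem \ref{thm:NSFP} we embed an unstable isothermal profile in a long thermal precursor.

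\subsection{Orbital instability}

\begin{lemma}\label{lem:nonlinear}
An NSP or NSFP profile that approaches its end states exponentially and has an eigenvalue $\lambda$ with $\Re\lambda>0$ is orbitally unstable.
\end{lemma}

\begin{proof}
The linearization of \eqref{eq:poisson} is coercive. By the implicit function theorem, the perturbation of $\psi$ in $H^3$ is a smooth function of a small $\tilde v\in H^2$. In the fixed Lagrangian frame, consider perturbations
\[
\tilde v\in H^1(0,1;H^2),\qquad \tilde u,\tilde\theta\in L^2(0,1;H^3)\cap H^1(0,1;H^1).
\]
The equations, together with the initial trace, define a smooth map near zero from this space to $L^2(0,1;H^2\times H^1\times H^1)\times(H^2)^3$. Its derivative is an isomorphism, by parabolic $L^2$ regularity for $\tilde u,\tilde\theta$ and integration in time for $\tilde v$. For the NSP system we omit $\tilde\theta$.

The time-one map, followed by the translation through $\sigma$, is therefore smooth near zero in $H^2$. The translates of the profile form a $C^1$ curve of fixed points. The derivative at zero has the eigenvalue $e^\lambda$, of modulus greater than one. Theorem \ref{thm:HPW} applies.
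\end{proof}

\subsection{Proof of Theorem \ref{thm:NSP}}
Let $\mathcal T$ be given by Lemma \ref{lem:nonzero}. For $T\notin\mathcal T$, let $\mathcal E_T$ be the union over $g_0>0$ of the sets \eqref{eq:good}, with $\eta_1$ so small that \eqref{eq:left} holds. It is open. The set \eqref{eq:good} has density $1-2g_0$ at $\eta=0$, so $\mathcal E_T$ has density one. Profiles exist by Lemma \ref{lem:profile}. Propositions \ref{prop:multi} and \ref{prop:criterion} give the eigenvalues, and Lemma \ref{lem:nonlinear} gives orbital instability.\qed

\subsection{Proof of Theorem \ref{thm:NSFP}}
Fix $T,\eta,\mu$ and an unstable NSP profile. Constants may now depend on $\mu$, but not on $\kappa$.

\medskip\noindent\textbf{1. The right state.}
From \eqref{eq:RH},
\[
vG_H'(v)=c_v\bigl(\gamma\theta_H(v)+1-\sigma^2v^2\bigr).
\]
This is a concave quadratic, positive at $v=1$. So $G_H$ has exactly one zero $v_R>1$, and $G_H'(v_R)<0$. The two sign conditions are the Lax inequalities. Since $\theta_H\ge T$ on $[1,v_+]$, we have $G_H(v_+)>0$ and $v_R>v_+$. As $T\to\infty$,
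\[
\frac{\theta_H(v)}T\to v(2-v),\qquad v_R\to\frac{3\gamma-1}{\gamma+1}.
\]
The last limit is less than $2$ when $\gamma<3$. This proves the last assertion of the theorem.

\medskip\noindent\textbf{2. The profile.}
Integrating the momentum and energy equations gives
\begin{gather*}
\mu\sigma v'=(\Pi_0-\psi)v-\sigma^2v^2-\theta,\qquad \psi'=q,\qquad q'=vn-1,\qquad \theta'=-\frac{\sigma v}\kappa G,\\
G=c_v(\theta-T)+(\Pi_0-\psi)v-\tfrac12\sigma^2(v^2-1)+\log n-\Pi_0+1 .
\end{gather*}
For $1/\kappa=0$ and $\theta=T$ this is \eqref{eq:ode}. The equilibria of the fast system form the curve $\psi=1/v$, $q=0$, $\theta=\theta_H(v)$, on which $G=G_H$. For $v$ near $[v_+,v_R]$ we have $\theta_H>0$ and $\theta_H'<0$, and the latter inequality means $\sigma^2v^2>\theta+1$. By \eqref{eq:cubic}, with $T$ replaced by $\theta$, this branch is normally hyperbolic with two stable directions. The slow flow on it leads from $v_+$ to the nondegenerate attracting point $v_R$.

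By Fenichel's theorem \cite{Fenichel}, this branch and its three-dimensional stable manifold persist, with $C^1$ dependence on $1/\kappa$. So does the two-dimensional unstable fiber of the left state, which is an equilibrium for all $\kappa$. At $1/\kappa=0$ they meet transversally in $\R^4$ along the NSP profile, by Lemma \ref{lem:profile}. For large $\kappa$ we obtain a profile that ends at $(v_R,\theta_R)$. It converges to the NSP profile uniformly on left half-lines, and
\begin{equation}\label{eq:slow}
|(v,\psi,q,\theta)'|\le Ce^{-c|x|}+C\kappa^{-1}e^{-c|x|/\kappa},\qquad \kappa|\theta'|+\kappa|\theta''|\le C .
\end{equation}

\medskip\noindent\textbf{3. The eigenvalue.}
Let $\mathcal C\subset\{\Re\lambda>0\}$ be a small circle in the resolvent set of the NSP profile that surrounds an eigenvalue. The linearized NSFP system consists of \eqref{eq:lin}, with $T$ replaced by $\theta(x)$ and the term $(\tilde\theta/v)'$ added in the second equation, and of
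\begin{equation}\label{eq:thermal}
c_vD\tilde\theta+\frac{u'}v\tilde\theta-\kappa\Bigl(\frac{\tilde\theta'}v\Bigr)'=f .
\end{equation}
Here $f$ is linear in $(\tilde v,\tilde u)$, and $\|f\|_2\le C\|(\tilde v,\tilde u)\|_{H^1}$ by \eqref{eq:slow}. Multiply the term $(\tilde\theta/v)'$ by a parameter $t\in[0,1]$.

For $t=0$, the equations for $(\tilde v,\tilde u)$ decouple and form a first-order system of order five. By \eqref{eq:disp} and \eqref{eq:slow}, its coefficients are uniformly hyperbolic and slowly varying outside a fixed interval. It therefore has exponential dichotomies on both half-lines, uniformly in $\kappa$ \cite[Lectures 4 and 6]{Coppel}. The decaying subspaces at $x=0$ converge to those of the NSP profile, because limits of decaying solutions decay and the dimensions agree. By Hurwitz's theorem for the Evans function, this block has an eigenvalue inside $\mathcal C$. On $\mathcal C$, it maps an $L^2$ force to $(\tilde v,\tilde u)\in H^1$ with a uniform bound.

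Since $u'$ is bounded in $L^1$, the energy estimate for \eqref{eq:thermal} gives unique solvability on and inside $\mathcal C$ for large $\kappa$, with $\|\tilde\theta\|_2+\sqrt\kappa\|\tilde\theta'\|_2\le C\|f\|_2$. Consequently
\[
\|(\tilde\theta/v)'\|_2\le C\|\tilde\theta'\|_2+C\|v'\|_2\|\tilde\theta\|_\infty\le C\kappa^{-1/4}\|f\|_2 .
\]
A Neumann series shows that $\mathcal C$ lies in the resolvent set for all $t\in[0,1]$. The Riesz projection depends continuously on $t$ and is nonzero at $t=0$, hence also at $t=1$. Its rank is finite and constant, so the NSFP profile has an eigenvalue inside $\mathcal C$. Lemma \ref{lem:nonlinear} completes the proof.\qed

\medskip
We close with two comments on the scope of the results.

\begin{remark}
The proof gives no explicit lower bound for $\Re\lambda_\infty$, and hence none for $\mu_0$ or for the growth rates. We expect the rates to be exponentially small in $\eta^{-1/2}$. We do not know whether $\mathcal T$ is empty, or whether the instability persists down to the Mach number of the peaked solitary wave.
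\end{remark}

\begin{remark}
In Theorem \ref{thm:NSFP}, $\kappa$ is chosen after $\mu$. The limit $\mu,\kappa\to0$ at a fixed Prandtl number is not treated. The results are consistent with \cite{DLZ,KKS,Shim,DL,LY}, where the coefficients are fixed before the amplitude is taken small.
\end{remark}

\appendix

\section{A Fourier integral}\label{app:fourier}

For $-1\le\eta<1$ put
\[
v_s=1-\eta,\qquad v=v_s+\eta\xi,\qquad M(\xi)=\frac{\xi(v+v_s)}{2v^2}.
\]
The equation $\xi_{tt}=M(\xi)(1-\xi)$ has a saddle at $0$ with exponent $\alpha=(1-\eta)^{-1/2}$. It has an even positive homoclinic orbit with $v>0$ and a simple turning point. Indeed, the potential tends to $+\infty$ as $\xi\to\infty$ if $\eta\ge0$, and as $v\to0$ if $\eta<0$. For $\eta>0$ this is equation \eqref{eq:newton} at $\delta=0$, in the time $t=s/(1-\eta)$.

\begin{lemma}\label{lem:fourier}
The function $\mathcal I(\eta)=\int_\R M(\xi(t))e^{-it\sqrt{2/\eta}}\dd t$ does not vanish identically on any interval $(0,\eta_0)$.
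\end{lemma}

\begin{proof}
The orbit depends analytically on $\eta$ in a complex neighborhood of $[-1,\eta_0]$. For large $|t|$ there is a convergent expansion $M(\xi(t))=\sum_{j\ge1}M_j(\eta)e^{-j\alpha|t|}$. Integrating it term by term, we see that $\int Me^{-i\vartheta t}\dd t$ continues to a meromorphic function of $(\vartheta^2,\eta)$. Its poles lie at $\vartheta^2=-j^2\alpha^2$, with residues that are nonzero multiples of $M_j$. Substituting $\vartheta^2=2/\eta$ continues $\mathcal I$ meromorphically to this neighborhood with $\eta=0$ removed, which is a connected set.

At $\eta=-1$ the function $2/\eta+j^2/(1-\eta)$ vanishes only for $j=2$, and simply. There
\[
M=\tfrac12\bigl(\xi+\tfrac34\xi^2\bigr)+O(\xi^3),\qquad \xi_{tt}=\tfrac12\bigl(\xi-\tfrac14\xi^2\bigr)+O(\xi^3).
\]
With $z=ce^{-\alpha|t|}$, $c>0$, this gives $\xi=z-z^2/12+O(z^3)$ and $M=z/2+z^2/3+O(z^3)$. So $M_2\ne0$, and $\mathcal I$ has a pole at $\eta=-1$. It cannot vanish on an interval.
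\end{proof}

\section{Two quoted results}\label{app:tools}

The first is the convergent normal form at a saddle in one degree of freedom; see Moser \cite{Moser}.

\begin{theorem}\label{thm:moser}
Let $V$ be real-analytic, with $V'(0)=0$ and $V''(0)=-\alpha^2<0$. Near the origin, the equation $\xi_{ss}=-V'(\xi)$ has real-analytic coordinates $(z_1,z_2)$, with $\xi=z_1+z_2+O(|z|^2)$, in which the energy is an analytic function of $J=z_1z_2$ and
\[
(z_1)_s=-\alpha(J)z_1,\qquad (z_2)_s=\alpha(J)z_2,\qquad \alpha(0)=\alpha .
\]
If $V$ depends analytically on parameters, so do the coordinates.
\end{theorem}

The second is due to Henry, Perez and Wreszinski \cite{HPW}; see also \cite{ALN}.

\begin{theorem}\label{thm:HPW}
Let $\Psi$ be defined near the origin of a Banach space, with $\Psi(x)=Lx+O(\|x\|^2)$, where $L$ is bounded and has spectral radius greater than one. Let $\Gamma$ be a $C^1$ curve of fixed points through the origin. Then there are $\epsilon_0>0$ and arbitrarily small $x$ for which some iterate $\Psi^j(x)$ is defined and has distance at least $\epsilon_0$ from $\Gamma$.
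\end{theorem}

\end{document}
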